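\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{lmodern}
\usepackage[T1]{fontenc}

\begin{document}
\title{A note on demand queries for the assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the assignment problem, $n$ bidders have private integer values between $0$ and $W$ for $n$ items, and we seek an allocation of one item per bidder with the largest total value. This note gives a deterministic algorithm that finds such an allocation, together with Walrasian prices, using $O(n^{4/3}\log^6(nW))$ demand queries. The case $W=1$ is bipartite matching, where the result answers Nisan's question of whether $o(n^{3/2})$ demand queries suffice.
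\end{abstract}

\section{Introduction}

Let $L$ be a set of $n\ge 2$ bidders, $R$ a set of $n$ items, and $V=L\cup R$. Bidder $v$ has an unknown value $w_{vu}\in\{0,\dots,W\}$ for item $u$. We want a perfect matching $M$ between $L$ and $R$ that maximizes $w(M)$. A \emph{demand query} shows nonnegative prices $(p_u)_{u\in R}$ to one bidder $v$, who names an item maximizing $w_{vu}-p_u$, or declines if all these numbers are negative. As in Nisan's model~\cite{Nisan21}, only the queries are counted. We write $\Lambda=\log_2(2nW)$.

For $W=1$ this is maximum matching in a bipartite graph, and the known algorithm has two stages~\cite{Nisan21}. The ascending auction~\cite{DGS86,Bertsekas88} comes within $\kappa$ of the optimum using $O(n^2/\kappa)$ queries. Each of the remaining $\kappa$ augmenting paths is then found with $O(n)$ queries. Taking $\kappa=\sqrt n$ gives $O(n^{3/2})$.

Our access to the bidders is the binary search that Nguy\~{\^e}n~\cite{Nguyen19} and, independently, Chakrabarty et al.~\cite{CLSSW19} use to explore the exchange graph of two matroids: put the candidate arcs in a convenient order and look for the shortest prefix containing a real one. It also appears in~\cite{Nisan21}. Let $U=L\times R\times\{0,\dots,W\}$. Call a triple $(v,u,j)\in U$ an \emph{edge} between $v$ and $u$ if $w_{vu}\ge j$, and let $E$ be the unknown set of edges.

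\begin{lemma}[after \cite{Nguyen19,CLSSW19,Nisan21}]\label{lem:search}
Given an ordered list of distinct triples with the same bidder, $O(\Lambda)$ demand queries suffice to find the first edge in the list or to learn that there is none.
\end{lemma}
\begin{proof}
A prefix containing a triple with $j=0$ contains an edge. For any other prefix, set $p_u=j-1/2$ for the smallest $j$ that occurs with $u$ in the prefix, and $p_u=W+1$ if $u$ does not occur. The bidder names an item exactly when the prefix contains an edge. Now use binary search on the length of the prefix.
\end{proof}

We call this operation a \emph{search}. It uses only whether the bidder declines. So for $W=1$ each of our queries asks whether $v$ has a neighbor in a given set, which is an OR query in the sense of~\cite{Nisan21}.

The main open problem of~\cite{Nisan21} asks whether $o(n^{3/2})$ demand queries suffice for $W=1$. Blikstad et al.~\cite{BBEMN22} obtained $\tilde O(n)$ queries when a single query may involve all bidders at once, and placed the demand query problem first on their list of open problems. Recent work of Mehra, Mukhopadhyay and Shah~\cite{MMS26} concerns approximation in few rounds. We know of no published bound below $n^{3/2}$ for the exact problem. We go below it without randomness and for arbitrary values.

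\begin{theorem}\label{thm:main}
A deterministic algorithm finds a maximum-value perfect matching and Walrasian prices using $O(n^{4/3}\Lambda^6)$ demand queries.
\end{theorem}

The theorem is about queries only: the computation between queries takes exponential time. The gap between $n^{4/3}$ and the trivial lower bound $\Omega(n)$ is not closed here.

The algorithm keeps the two stages, but its first stage uses $\tilde O(n\sqrt{n/\kappa})$ queries. It repeatedly proposes a dual solution that is feasible for the edges found so far. In Section~\ref{sec:search} we choose the order in Lemma~\ref{lem:search} so that, with $\tilde O(n)$ searches per proposal, each edge is violated by only $O(\Lambda)$ proposals. The violation of an edge is then controlled by how much its slack moves between proposals. In Section~\ref{sec:approx} we make the total squared movement small, using a quadratic regularizer built from earlier proposals. Section~\ref{sec:exact} adds scaling and a shortest path algorithm with $\tilde O(n)$ queries.

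Several ingredients are borrowed. Doubling the weights of violated constraints is due to Clarkson~\cite{Clarkson95}, and Assadi~\cite{Assadi24} applied it to matching. The potential in Section~\ref{sec:search} is a pessimistic estimator~\cite{Raghavan88} of the kind used for online set cover~\cite{AAABN09}. The number of rounds in Section~\ref{sec:approx} was suggested by the interior point method of Kathuria, Liu and Sidford~\cite{KLS20}, which works on an explicitly given graph. Our barrier was suggested by the entropy potential for the cut-matching game~\cite{KKOV07}. Section~\ref{sec:exact} uses scaling in the style of Gabow and Tarjan~\cite{GT89} and the logarithmic method of Bentley and Saxe~\cite{BS80}.

\section{Implementation of the edge search}\label{sec:search}

Let $\B$ be a known family of subsets of $U$. We maintain a set $H\subseteq E$ of edges found so far, initially empty. In round $t$ we receive a set $B_t\in\B$ that is disjoint from the current $H$ and may depend on all earlier rounds. We respond by adding some edges of $B_t$ to $H$. The aim is that no edge belongs to many of the sets $B_t$.

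Every triple $e$ has a weight $\alpha_e$, initially $0$. With $\alpha(B)=\sum_{e\in B}\alpha_e$, define
\[
\Phi=\sum_{B\in\B:\ B\cap H=\emptyset}\exp(\alpha(B)),
\]
and let $\Phi_e$ be the part of this sum that comes from sets containing $e$. A round has two steps.

\paragraph{Step 1.} Put $\delta_e=\alpha_e+1/|U|$ for $e\in B_t$, and split $B_t$ into chunks. A triple with $\delta_e>1/4$ is a chunk by itself. The other triples are grouped greedily, separately for each bidder, closing a chunk as soon as its $\delta$-sum exceeds $1/4$. These chunks have $\delta$-sum at most $1/2$.

\paragraph{Step 2.} Process the chunks one at a time. Order the chunk by decreasing current value of $\Phi_e$ and search it. If there is no edge, do nothing. Otherwise add the first edge $e^*$ to $H$, and increase $\alpha_e$ by $\delta_e$ for every $e$ that comes after $e^*$ in the chunk.

\begin{claim}\label{clm:mistakes}
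Every round uses $O(n+\ln|\B|)$ searches, and every edge belongs to at most $\ell=\lceil\log_2|U|\rceil$ of the sets $B_t$.
\end{claim}
\begin{proof}
We first show that $\Phi$ never increases. Suppose that a search returns $e^*$, and let $C$ be the part of the chunk after $e^*$. Then $\sum_{e\in C}\delta_e\le 1/2$, and $\Phi_e\le\Phi_{e^*}$ for $e\in C$. The sets containing $e^*$ leave the sum. Since $\exp(x)\le 1+2x$ on $[0,1/2]$, the new potential is at most
\[
\Phi-\Phi_{e^*}+2\sum_{e\in C}\delta_e\Phi_e\le\Phi .
\]
Hence $\Phi\le|\B|$ at all times. At the start of round $t$ the set $B_t$ contributes to $\Phi$, so $\alpha(B_t)\le\ln|\B|$ and $\sum_{e\in B_t}\delta_e\le\ln|\B|+1$. Apart from one chunk per bidder, every chunk has $\delta$-sum above $1/4$. So there are at most $n+4\ln|\B|+4$ chunks.

An edge $e\in B_t$ is either the first edge of its chunk or comes after that edge. Thus it is either added to $H$ or has its weight increased. At its $i$th appearance it therefore has $\delta_e=2^{i-1}/|U|$. For $i=\ell$ this exceeds $1/4$, so $e$ is a chunk by itself and is added to $H$. It cannot appear after that.
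\end{proof}

\section{Implementation of the approximation algorithm}\label{sec:approx}

In this section we are given a set $U'\subseteq U$ and a weight $b_e\in(0,1]$ for each $e\in U'$. We work with the unknown bipartite multigraph $E'=E\cap U'$. For $y\in\R^V$ write $|y|=\sum_{v\in V}y_v$, and define the slack of $e=(v,u,j)\in U'$ by $s_e(y)=y_v+y_u-b_e$.

\begin{lemma}\label{lem:approx}
Let $1\le\kappa\le n$. With $O(n\Lambda^5\sqrt{n/\kappa})$ searches we can find a matching $M\subseteq E'$ and a vector $y\ge0$ such that $s_e(y)\ge0$ for all $e\in E'$ and $|y|\le b(M)+\kappa$.
\end{lemma}

For $H\subseteq E'$ let
\[
K(H)=\{z\in[0,1]^V: s_e(z)\ge0\text{ for all }e\in H\}.
\]
By Egerv\'ary's theorem~\cite[Chapter 17]{Schrijver03}, the minimum of $|z|$ over $K(H)$ equals the maximum weight of a matching in $H$.

Let $N=2n$. The powers of two in $[1/(32n),2]$ are called \emph{scales}. There are $J=O(\log n)$ of them, and the smallest is below $1/(16n)$. Set
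\[
h=2\lceil\log_2N\rceil,\qquad Z=JN\ln N,\qquad A=720hZ/n=O(\log^3n).
\]

\paragraph{The barrier.} For $z\in K(H)$, let $d_{H,z}$ be the distance in the undirected graph $(V,H)$ with edge lengths $s_e(z)$. It is infinite between different components. Define
\[
\Psi_H(z)=\sum_{\text{scales }\tau}\ \sum_{v\in V}\ \ln\sum_{a\in V}\exp\left(-\frac{d_{H,z}(v,a)}{h\tau}\right).
\]
Each inner sum lies between $1$ and $N$, so $0\le\Psi_H\le Z$. Each finite distance is a minimum of finitely many affine functions of $z$, so $\Psi_H$ is continuous and convex on $K(H)$. Adding edges shortens distances, so $\Psi_{H'}\ge\Psi_H$ on $K(H')$ when $H'\supseteq H$.

\paragraph{Bad triples.} Let $z\in K(H)$. For each scale $\tau$, scan the edges of $H$ with slack at most $\tau$, and keep an edge if its endpoints are not yet joined by a path of at most $h$ kept edges. This gives the greedy spanner $S_\tau$~\cite{ADDJS93}. Its girth exceeds $h$, so it has at most $N+N^{1+2/h}\le3N$ edges.

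A triple $e\in U'$ is \emph{good} if $s_e(z)\ge0$ and its endpoints are joined by a path of at most $h$ edges in $S_\tau$, where $\tau$ is the smallest scale with $\tau\ge s_e(z)$. Such a scale exists because $s_e(z)\le2$. The other triples of $U'$ are \emph{bad}. All edges of $H$ are good, and the endpoints of a good triple are at distance at most $h\tau$ under $d_{H,z}$.

The set of bad triples is determined by two things. The first is the list of the $J$ spanners, viewed as subsets of $L\times R$. It has at most $(n^2+1)^{3NJ}$ possible values. The second is the sign pattern of the numbers $s_e(z)-\tau$, where $e\in U'$ and $\tau$ is a scale or $0$. These are at most $(J+1)|U|$ affine functions of $N$ variables, so they have at most $(2(J+1)|U|+1)^N$ sign patterns. Hence all possible sets of bad triples lie in a known family $\B$ with $\ln|\B|=O(n\Lambda^2)$. We run one copy of the procedure of Section~\ref{sec:search} with this family, and $H$ is always the set that it maintains.

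\paragraph{The invariant.} The algorithm works in phases. Between phases it holds a number $k$, a vector $y\in\R^V$, positive semidefinite quadratic forms $(q_v)_{v\in V}$ on $\R^V$, and a nonnegative quadratic polynomial $\Gamma$ on $\R^V$ whose degree-two part is $q=\sum_vq_v$. With $\eps=k/(8n)$, the following conditions hold.
\begin{enumerate}
\item[(a)] $y\ge0$, and $s_e(y)\ge0$ for every $e\in E'$.
\item[(b)] $\Gamma(z)\le|z|-|y|+k$ for every $z\in K(H)$.
\item[(c)] For every $e=(v,u,j)\in E'$ and every $\Delta\in\R^V$,
\[
(\Delta_v+\Delta_u)^2\le A\left(1+\frac{s_e(y)}{\eps}\right)\big(q_v(\Delta)+q_u(\Delta)\big).
\]
\end{enumerate}
Conditions (a) and (c) include the edges that have not been found. Initially $k=n$, the vector $y$ is $1$ on $L$ and $0$ on $R$, $q_v(\Delta)=\Delta_v^2$, and $\Gamma=q$. The three conditions are then immediate. As long as $k>\kappa$, we run the following phase.

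\paragraph{A phase.} Let $\mu=k/(8Z)$ and $T=\lceil\sqrt{10\ell^3A/\eps}\,\rceil$. Note that $T\ge2\ell$. For $t=1,\dots,T$, let $H_t$ be the current set of found edges, and let $z_t$ minimize
\[
F_t(z)=|z|+\Gamma(z)+\mu\Psi_{H_t}(z)
\]
over $K(H_t)$, with ties broken by a fixed rule. Give the set of bad triples for $H_t$ and $z_t$ to the procedure of Section~\ref{sec:search}, which produces $H_{t+1}$.

The new state is computed without further queries. Write $d_t=d_{H_t,z_t}$. For $\Delta\in\R^V$, let $\hat\Delta$ equal $\Delta$ on $L$ and $-\Delta$ on $R$. Define
\[
P^{t,\tau}_{va}=\frac{\exp(-d_t(v,a)/(h\tau))}{\sum_{a'\in V}\exp(-d_t(v,a')/(h\tau))},
\qquad
q^t_v(\Delta)=\sum_{\tau}\frac{\mu}{2h\tau}\sum_{a\in V}P^{t,\tau}_{va}\,(\hat\Delta_v-\hat\Delta_a)^2 .
\]
Let $z_0$ be the coordinatewise minimum of $y$ and $1$, and put
\[
\bar z=\frac1T\sum_{t=1}^Tz_t,\qquad
m_v=\sum_{t=1}^Tq_v(z_t-z_{t-1}),\qquad
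\zeta_v=\frac{\eps}{4}+\frac{\ell^3A}{8\eps T^2}\,m_v .
\]
The new state consists of $H_{T+1}$ and
\[
k'=\frac{3k}4,\qquad y'=\frac{y+\bar z}{2}+\zeta,\qquad
q'_v=\frac1{2T}\sum_{t=1}^Tq^t_v,\qquad
\Gamma'(z)=\frac1{2T}\sum_{t=1}^T\sum_{v\in V}q^t_v(z-z_t).
\]
Clearly $\Gamma'$ is nonnegative and has degree-two part $\sum_vq'_v$. The next four claims show that the phase preserves the invariant.

\begin{claim}\label{clm:move}
We have $\sum_vm_v\le5k$ and $|\zeta|\le k/8$.
\end{claim}
\begin{proof}
Since $b_e\le1$, condition (a) gives $s_e(z_0)\ge0$ for all $e\in E'$. So $z_0\in K(H_t)$ for every $t$. By (b) and $|z_0|\le|y|$,
\[
|y|-k\le|z_t|\le F_t(z_t)\le F_t(z_0)\le|y|+k+k/8 .
\]
The function $F_t-q$ is convex and $z_t$ minimizes $F_t$. Therefore $q(z-z_t)\le F_t(z)-F_t(z_t)$ for all $z\in K(H_t)$. Taking $t=1$ and $z=z_0$ gives $q(z_1-z_0)\le17k/8$. Taking $z=z_{t+1}$, and using $F_t\le F_{t+1}$ on $K(H_{t+1})$, gives
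\[
q(z_{t+1}-z_t)\le F_{t+1}(z_{t+1})-F_t(z_t)\qquad(1\le t<T).
\]
These terms telescope to at most $17k/8$. Hence $\sum_vm_v\le17k/4\le5k$. By the choice of $T$, it follows that $|\zeta|\le N\eps/4+5k/80=k/8$.
\end{proof}

\begin{claim}\label{clm:b}
The new state satisfies (b).
\end{claim}
\begin{proof}
Fix $z\in K(H_{T+1})$ and $1\le t\le T$. Let $\Delta=z-z_t$ and $0\le\theta\le1/2$. For an edge $f=(v,u,j)\in H_t$, both $s_f(z)$ and $s_f(z_t)$ are nonnegative, so
\[
|\hat\Delta_v-\hat\Delta_u|=|s_f(z)-s_f(z_t)|\le s_f(z)+s_f(z_t).
\]
Thus $s_f(z_t+\theta\Delta)\ge(1-2\theta)s_f(z_t)+\theta|\hat\Delta_v-\hat\Delta_u|$. Summing along a shortest path shows that, for any $v,a$ in the same component of $H_t$,
\[
d_{H_t,z_t+\theta\Delta}(v,a)\ge(1-2\theta)\,d_t(v,a)+\theta|\hat\Delta_v-\hat\Delta_a| .
\]
Substitute the right side for the distances in the definition of $\Psi_{H_t}$. We get a smooth function $\psi(\theta)\ge\Psi_{H_t}(z_t+\theta\Delta)$, with equality at $\theta=0$. With $a$ ranging over the component of $v$,
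\[
\psi'(0)=\sum_\tau\sum_v\sum_aP^{t,\tau}_{va}\,\frac{2d_t(v,a)-|\hat\Delta_v-\hat\Delta_a|}{h\tau}.
\]
The denominator of $P^{t,\tau}_{va}$ is at least $1$, so $d_t(v,a)/(h\tau)\le-\ln P^{t,\tau}_{va}$. Hence $\sum_aP^{t,\tau}_{va}d_t(v,a)/(h\tau)$ is at most the entropy of a distribution on $V$, which is at most $\ln N$. Also $|\hat\Delta_v-\hat\Delta_a|\le2$, so $|\hat\Delta_v-\hat\Delta_a|\ge(\hat\Delta_v-\hat\Delta_a)^2/2$. Together these give
\[
\mu\psi'(0)\le2\mu Z-\sum_vq^t_v(\Delta)=k/4-\sum_vq^t_v(\Delta).
\]
Since $\Gamma$ is convex and nonnegative,
\[
0\le F_t(z_t+\theta\Delta)-F_t(z_t)\le\theta\big(|z|-|z_t|+\Gamma(z)\big)+\mu\big(\psi(\theta)-\psi(0)\big).
\]
Divide by $\theta$, let $\theta\to0$, and apply (b) for the old state:
\[
\sum_vq^t_v(z-z_t)\le|z|-|z_t|+\Gamma(z)+k/4\le2|z|-|z_t|-|y|+5k/4 .
\]
Averaging over $t$ and halving gives $\Gamma'(z)\le|z|-|y'|+|\zeta|+5k/8$. By Claim~\ref{clm:move}, this is at most $|z|-|y'|+k'$.
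\end{proof}

For $e\in E'$, let $\sigma_e$ and $\xi_e$ be the averages over $t=1,\dots,T$ of $\max\{0,s_e(z_t)\}$ and $\max\{0,-s_e(z_t)\}$, respectively. Thus $s_e(\bar z)=\sigma_e-\xi_e$.

\begin{claim}\label{clm:a}
Every $e\in E'$ has $s_e(y')\ge\sigma_e/2$. In particular, the new state satisfies (a).
\end{claim}
\begin{proof}
Let $e=(v,u,j)$ and $\eta_t=s_e(z_t)-s_e(z_{t-1})$. By (c) for the old state,
\[
\sum_{t=1}^T\eta_t^2\le\frac A\eps\big(\eps+s_e(y)\big)(m_v+m_u).
\]
By Claim~\ref{clm:mistakes}, $s_e(z_t)<0$ for at most $\ell$ values of $t$. Since $s_e(z_0)\ge0$, each such $t$ comes at most $\ell$ steps after an index with nonnegative slack. By Cauchy--Schwarz, $-s_e(z_t)\le(\ell\sum_i\eta_i^2)^{1/2}$. Using $\sqrt{\beta\gamma}\le\beta+\gamma/4$, we obtain
\[
\xi_e\le\sqrt{\big(\eps+s_e(y)\big)\cdot\frac{\ell^3A}{\eps T^2}(m_v+m_u)}
\le s_e(y)+\eps+\frac{\ell^3A}{4\eps T^2}(m_v+m_u)=s_e(y)+2(\zeta_v+\zeta_u).
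\]
Therefore $s_e(y')=\frac12\big(s_e(y)+\sigma_e-\xi_e\big)+\zeta_v+\zeta_u\ge\sigma_e/2$. Finally, $y'\ge0$ because $y$, $\bar z$ and $\zeta$ are nonnegative.
\end{proof}

\begin{claim}\label{clm:c}
The new state satisfies (c).
\end{claim}
\begin{proof}
Let $\eps'=k'/(8n)$. Since $k>1$, the smallest scale is below $\eps'$. Fix $e=(v,u,j)\in E'$ and $\Delta\in\R^V$. Let $G$ be the set of rounds of the phase in which $e$ is good. By Claim~\ref{clm:mistakes}, $|G|\ge T-\ell\ge T/2$.

For $t\in G$, let $\tau_t$ be the smallest scale with $\tau_t\ge s_e(z_t)$. Then $\tau_t\le2s_e(z_t)+\eps'$ and $d_t(v,u)\le h\tau_t$. The latter bound and the triangle inequality give $P^{t,\tau_t}_{va}\le\exp(2)P^{t,\tau_t}_{ua}$ for every $a$. Since $\Delta_v+\Delta_u=\hat\Delta_v-\hat\Delta_u$ and $4\exp(2)<30$,
\[
(\Delta_v+\Delta_u)^2\le2\sum_aP^{t,\tau_t}_{va}\Big((\hat\Delta_v-\hat\Delta_a)^2+(\hat\Delta_u-\hat\Delta_a)^2\Big)
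\le\frac{30h\tau_t}{\mu}\big(q^t_v(\Delta)+q^t_u(\Delta)\big).
\]
By Claim~\ref{clm:a}, $\sum_{t\in G}\tau_t\le T(2\sigma_e+\eps')\le4T(s_e(y')+\eps')$. So Cauchy--Schwarz gives
\[
\sum_{t\in G}\frac1{\tau_t}\ge\frac{|G|^2}{\sum_{t\in G}\tau_t}\ge\frac{T}{16(s_e(y')+\eps')}.
\]
It follows that
\[
q'_v(\Delta)+q'_u(\Delta)\ge\frac{\mu\,(\Delta_v+\Delta_u)^2}{60hT}\sum_{t\in G}\frac1{\tau_t}
\ge\frac{\mu\,(\Delta_v+\Delta_u)^2}{960h\,(s_e(y')+\eps')}.
\]
This is (c), because $960h\eps'/\mu=720hZ/n=A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
When $k\le\kappa$, we output $y$ and a maximum-weight matching $M$ of $H$. By (b) and $\Gamma\ge0$, every $z\in K(H)$ has $|z|\ge|y|-\kappa$. So $b(M)\ge|y|-\kappa$, and (a) gives the other properties of $y$.

A phase has $T=O(\Lambda^3\sqrt{n/k})$ rounds. Since $k$ decreases geometrically, there are $O(\Lambda^3\sqrt{n/\kappa})$ rounds in total. Each uses $O(n\Lambda^2)$ searches by Claim~\ref{clm:mistakes}.
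\end{proof}

\section{Implementation of the exact algorithm}\label{sec:exact}

Let $\kappa=n^{1/3}\Lambda^2$. If $\kappa>n$, we learn each value with one search of the list $(v,u,W),\dots,(v,u,0)$. This takes $O(n^2\Lambda)=O(n^{4/3}\Lambda^3)$ queries, so from now on we assume $\kappa\le n$.

Call $x\in\R^V$ \emph{feasible} for $w$ if $x_v+x_u\ge w_{vu}$ for all $v\in L$ and $u\in R$. We maintain a feasible $x$, a perfect matching $M$, and a number $g$ with $|x|\le w(M)+g$. Initially $x$ is $W$ on $L$ and $0$ on $R$, $M$ is arbitrary, and $g=nW$. While $g\ge1$, we halve $g$ by the following two steps.

\paragraph{Step 1.} Let $D=g/(4\kappa)$. For $e=(v,u,j)\in U$, put $b_e=1+(j-x_v-x_u)/D$, and let $U'=\{e:0<b_e\le1\}$. Every edge has $b_e\le1$ because $x$ is feasible. Apply Lemma~\ref{lem:approx} to get $M'$ and $y$. Then $y_v+y_u\ge b_e$ for all edges, including those with $b_e\le0$.

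The edges $(v,u,w_{vu})$ with $vu\in M$ have total $b$-weight at least $n-g/D=n-4\kappa$. Hence $|y|\ge n-4\kappa$, and $M'$ has at least $b(M')\ge n-5\kappa$ edges.

Put $x'_v=x_v+D(y_v-1)$ for $v\in L$ and $x'_u=x_u+Dy_u$ for $u\in R$. For every triple $e=(v,u,j)$ we have
\[
x'_v+x'_u-j=D(y_v+y_u-b_e).
\]
So $x'$ is feasible, and the sum of $x'_v+x'_u-w_{vu}$ over the pairs of $M'$ is at most $D(|y|-b(M'))\le g/4$. Now round each coordinate of $x'$ up to a multiple of $1/(8n)$. The vector stays feasible, and the sum is now at most $g/4+1/4\le g/2$. Since $|y|\le n+\kappa$, we also have $|x'|\le|x|+g/4+1/4\le3nW$.

\paragraph{Step 2.} Let $\tilde w_{vu}=x'_v+x'_u$ on the pairs of $M'$, and $\tilde w_{vu}=w_{vu}$ elsewhere. Then $\tilde w\ge w$, and the differences sum to at most $g/2$. The vector $x'$ is feasible for $\tilde w$ and tight on $M'$. Starting from $M'$ and $x'$, the Hungarian method makes at most $5\kappa$ augmentations. It ends with a perfect matching $M''$ and a vector $x''$ that is feasible for $\tilde w$ and tight on $M''$. Thus $x''$ is feasible for $w$, and $|x''|=\tilde w(M'')\le w(M'')+g/2$. We continue with $x''$, $M''$ and $g/2$.

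\begin{claim}\label{clm:dijkstra}
Each augmentation in Step 2 can be carried out with $O(n\Lambda^2)$ searches.
\end{claim}
\begin{proof}
Let $x$ be the current vector, and let $c(v,u)=x_v+x_u-\tilde w_{vu}\ge0$. An augmentation runs Dijkstra's algorithm from an unmatched bidder $v_1$, with $d(v_1)=0$. In step $i$ it settles an unsettled item $u$ that minimizes $\min_{i'\le i}(d(v_{i'})+c(v_{i'},u))$, and sets $d(u)$ to this value. If $u$ is matched, its partner becomes $v_{i+1}$, with $d(v_{i+1})=d(u)$. Otherwise the algorithm stops and sets $\lambda=d(u)$. It decreases $x_v$ by $\lambda-d(v)$ for each settled bidder, increases $x_{u'}$ by $\lambda-d(u')$ for each settled item, and augments along the shortest path.

This update preserves feasibility and tightness, and it lowers $|x|$ by $\lambda$. A feasible vector has $|x|\ge0$, so $\lambda\le3nW$. Thus all distances that matter lie on the grid of multiples of $1/(8n)$ in $[0,3nW]$.

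For a set $X$ of $r$ settled bidders, define the \emph{key} of an item $u$ as $\min_{v\in X}(d(v)+c(v,u))$. We first show how to list the $r$ unsettled items with the smallest keys, with their keys and minimizing bidders. Items with keys above $3nW$ are ignored, so the list may be shorter.

Suppose we are given a set of items with thresholds $\theta_u$, and a bidder $v\in X$. One search finds an item of the set with $d(v)+c(v,u)\le\theta_u$, if there is one. Indeed, this condition is a lower bound on $\tilde w_{vu}$, and $\tilde w_{vu}=w_{vu}$ except for at most one item, whose value $\tilde w_{vu}$ is known. A \emph{scan} goes through the bidders of $X$. For each of them it repeatedly finds and marks an unmarked item satisfying the condition, until none is left. The scan stops early once $r$ items are marked. Every search either marks an item or finishes a bidder, so a scan uses at most $2r$ searches. It marks either $r$ items whose keys are at most their thresholds, or all such items.

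Using a common threshold for the unsettled items, binary search finds the least grid value $\theta$ at which a scan marks $r$ items. If there is none, the scan at $3nW$ marks the whole list. Otherwise the scan at the preceding grid value marks all items with key below $\theta$ (there are none if $\theta=0$), and the scan at $\theta$ supplies the rest of the list. We then find the exact keys and minimizing bidders by a simultaneous binary search on the listed items, each with its own threshold. Altogether this takes $O(\Lambda)$ scans, or $O(r\Lambda)$ searches.

In step $i$, split $v_1,\dots,v_i$ into consecutive blocks of decreasing size according to the binary expansion of $i$. Only the last block is new. Its size $r$ is the largest power of two dividing $i$, and we compute its list at the start of the step. This block is used in steps $i,\dots,i+r-1$. At the start of any of these steps, at most $r-1$ items have been settled since the list was made. So the list still contains an unsettled item of minimum key for the block, provided that this minimum is at most $3nW$. The next item to settle can therefore be read off from the lists of the current blocks. The sizes of all blocks sum to $O(n\log n)$, which proves the claim.
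\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After $O(\Lambda)$ iterations we have $g<1$. Every perfect matching has value at most $|x|<w(M)+1$, so $M$ is optimal. Another $n$ searches reveal the values of its pairs.

To obtain prices, take $\theta\in[0,1)$, and replace $x_v$ by $\lfloor x_v+\theta\rfloor$ for $v\in L$ and $x_u$ by $\lceil x_u-\theta\rceil$ for $u\in R$. This preserves feasibility, and it preserves $|x|$ on average over $\theta$. For the best $\theta$, the new sum is an integer below $w(M)+1$, so it equals $w(M)$. Hence $x$ is tight on $M$. Add a constant to $x$ on $R$ and subtract it on $L$ so that $\min_{u\in R}x_u=0$. Feasibility then gives $x\ge0$. At the prices $p_u=x_u$ every item is sold, and every bidder receives an item of maximum and nonnegative utility. These are Walrasian prices.

By Lemma~\ref{lem:approx} and Claim~\ref{clm:dijkstra}, one iteration uses
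\[
O\big(n\Lambda^5\sqrt{n/\kappa}+\kappa n\Lambda^2\big)=O(n^{4/3}\Lambda^4)
\]
searches. There are $O(\Lambda)$ iterations, and a search takes $O(\Lambda)$ demand queries by Lemma~\ref{lem:search}. The total is $O(n^{4/3}\Lambda^6)$.
\end{proof}

\end{document}
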